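# Estimation of the false discovery proportion under every covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** When test statistics are correlated, the false discovery proportion (FDP) of an experiment can be far from its mean. Fan & Han (2017) estimated it under an unknown covariance matrix whose leading eigenvectors can be recovered, as in an approximate factor model. We show that no structure on the covariance matrix is needed. Consider $p$ tests, $n$ normal observations and sparse signals at random positions. If $n/\log p\to\infty$, one estimator is asymptotically conservative under every covariance matrix, at any threshold with many discoveries. It is consistent if the effects are at least of the usual detection order. Under polynomial sparsity it is consistent for effects of all sizes once $n$ exceeds a fixed power of $\log p$. The order $\log p$ is sharp: when $n\le c\log p$, no estimator is consistent. The method needs only an entrywise consistent covariance estimate, and it yields a testing procedure that matches an oracle who knows the FDP at every threshold. The results extend to non-normal data with arbitrary dependence.

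**Keywords:** Large-scale multiple testing, false discovery proportion, unknown covariance matrix, nodewise Lasso, sample complexity

## 1. Introduction

A scientist who reports a list of discoveries wants to know what fraction of that list is false. For independent tests with many discoveries, this fraction is close to its mean, the false discovery rate (FDR). Under correlation it can remain random however many tests are made (Efron, 2007; Schwartzman & Lin, 2011).

One line of research seeks guarantees that hold whatever the dependence. Benjamini & Yekutieli (2001) obtained one by lowering the level of the Benjamini & Hochberg (1995) procedure. For normal statistics, Dobriban (2026) and Lei (2026) showed that the uncorrected procedure can exceed its level, and Wei (2026) bounded its FDR and the tail of its FDP uniformly over covariance matrices. Luo, Fithian & Lei (2024) estimate the FDR of a selection rule conservatively. These results do not determine the FDP of the experiment at hand.

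A second line estimates the realized FDP through a low-dimensional description of the noise. Efron (2007) used one dispersion variate, and Friguet, Kloareg & Causeur (2009) used a strict factor model. Fan, Han & Gu (2012) used the principal factors of a known covariance matrix. Fan & Han (2017), the closest work to ours, allowed the matrix to be unknown. Fan, Ke, Sun & Zhou (2019) made factor adjustment robust to heavy tails. Sun (2026) studied numerically an estimate based on a fitted noise density.

The theory of Fan & Han (2017) requires accurate estimates of leading eigenvectors. They obtain these from eigenvalue gaps together with a banded, sparse or factor structure. Their error bound also contains the term $p^{\theta-1/2}\|\mu\|$, where $\mu$ is the mean of the statistics and at least of order $p^{1-\theta}$ discoveries are made. If the nonzero effects are bounded away from zero, this term vanishes only when nearly all discoveries are false. It has remained unclear whether the FDP can be estimated when the covariance matrix is both unknown and unrestricted.

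We answer this question for sparse signals at random positions.

1. An entrywise consistent covariance estimate is enough (Theorem 1). The true matrix may be singular and may have any spectrum.
2. A sample size $n\gg\log p$ suffices for effects of detection order, and a polylogarithmic size suffices for effects of all sizes under polynomial sparsity (Theorem 2).
3. With $n\le c\log p$, estimation is impossible (Theorem 3).
4. Normality is unnecessary when $n$ is a large enough power of $\log p$ (Theorem 4).

Some condition on the positions of the signals is unavoidable, even with known covariance (Proposition 1).

Several ingredients are borrowed. We use the nodewise Lasso of Meinshausen & Bühlmann (2006). Its optimality conditions provide nearly orthogonal residuals, as in Zhang & Zhang (2014) and van de Geer et al. (2014). Our weighting identity is the normal shift formula, used in the spirit of the $u,v$ method of Robbins (1988) and of Tweedie's formula (Efron, 2011). We obtain concentration from a differential inequality, as in Chatterjee (2007). The main new step is a self-normalized inequality whose error is small relative to the *realized* number of discoveries, under arbitrary dependence. The results are theoretical: the exponents in our error bounds are not optimized, and we report no numerical study.

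Section 2 constructs the estimator, Section 3 states the results, and Section 4 contains the proofs. We write $\|A\|_{\max}=\max_{ij}|a_{ij}|$, $\bar\Phi=1-\Phi$ and $[x]_b=\max\{-b,\min(x,b)\}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

## 2. Approximation of FDP

Let $X_1,\dots,X_n$ be independent $N_p(n^{-1/2}\mu,\Sigma)$ vectors given $\mu$. Then
$$Z=\sqrt n\,\bar X=\mu+\xi,\qquad \xi\sim N_p(0,\Sigma).$$
We test $H_{0i}:\mu_i=0$ and reject when $|Z_i|\ge z$, where $z>0$. Put
$$R(z)=\#\{i:|Z_i|\ge z\},\qquad V(z)=\#\{i:\mu_i=0,\ |Z_i|\ge z\},$$
and $\mathrm{FDP}(z)=V(z)/R(z)$, with $0/0=0$. A coordinate with $\mu_i\neq0$ is called a signal. Our standing assumption is:

**(C0)** The vector $\mu$ is independent of the noise, and $P(\mu_j\ne0\mid \mu_k,\ k\ne j)\le\epsilon$ for every $j$.

This includes the two-group model with signal probability at most $\epsilon$. The distribution of a nonzero effect is unknown and may depend on $j$ and on $\Sigma$.

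### 2.1 Impact of dependence on a shifted count

Take a vector $\theta$ with $\theta_i=1$, and put $e=\theta^T\xi$ and $d=\mathrm{cov}(e,\xi_i)$. For $a>0$,
$$E\{1(\xi_i\ge z-ad)\exp(-ae)\}=\exp\{a^2\mathrm{var}(e)/2\}\,P(\xi_i\ge z).\tag{1}$$
So for small $a$, lowering the threshold and applying an exponential weight nearly preserves the expected contribution of a null coordinate. If $i$ is a signal and the other coordinates used by $\theta$ are null, then $\theta^TZ=\mu_i+e$. The weight computed from $Z$ then has the extra factor $\exp(-a\mu_i)$, which suppresses the signal. A sum of such terms should count only the nulls.

Identity (1) concerns expectations, whereas we need the realized count. Consider $\xi_i=\rho W+(1-\rho^2)^{1/2}\varepsilon_i$, with independent standard normal $W,\varepsilon_1,\dots,\varepsilon_p$. If $e=(1-\rho^2)^{1/2}\varepsilon_i$, then (1) holds given $W$, and the weighted sum follows the realized count. The useful property of this $e$ is that it is uncorrelated with every other statistic. The Lasso supplies an approximate version of that property for every covariance matrix, without recovering any factor.

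### 2.2 Approximation with unknown covariance

Let $\Gamma$ be a correlation matrix, which will be the sample correlation matrix in applications. Choose $0<\tau\le\delta$ and put
$$B=3\sqrt{\log p},\qquad s=\log(1/\delta),\qquad \eta=\delta^8\tau^2 .$$

1. For each $i$, let $\theta_i=(\theta_{i1},\dots,\theta_{ip})^T$ minimize $\theta^T\Gamma\theta+2\eta\sum_{j\ne i}|\theta_j|$ over vectors whose $i$th entry is one. Compute
$$\sigma_i^2=(\Gamma\theta_i)_i,\qquad \hat e_i=Z_i+\sum_{j\ne i}\theta_{ij}[Z_j]_B .$$

2. Let $I=\{i:\sigma_i\ge\tau\}$. For $i\in I$, put $\Delta_i=s\sigma_i/(4B)$ and $\hat u_i=[\hat e_i/(4B\sigma_i)]_{1/2}$.

3. For $0<z\le B$, compute
$$\hat V(z)=\sum_{i\in I}\sum_{\pm}1(\pm Z_i\ge z-\Delta_i)\exp(\mp s\hat u_i)+\sum_{i\notin I}1(|Z_i|\ge z,\ |\hat e_i|\le2B\tau).$$
For $z>B$, put $\hat V(z)=0$.

4. Set $\widehat{\mathrm{FDP}}(z)=\min\{1,\hat V(z)/R(z)\}$, or $0$ if $R(z)=0$.

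The first sum in step 3 implements (1) in both tails. The second treats coordinates that are nearly determined by the others, for which the residual reveals the effect directly. The computation consists of $p$ Lasso problems.

## 3. Main Result

We begin with a generic matrix $\Gamma$ and then specialize to the sample correlation matrix.

### 3.1 Required accuracy

Define
$$w_i=\begin{cases}\delta^{\frac14\min\{|\mu_i|/(B\sigma_i),\,1\}},& i\in I,\\ 1(|\mu_i|\le4B\tau),& i\notin I,\end{cases}\qquad W(z)=\sum_{i:\,\mu_i\ne0}w_i1(|Z_i|\ge z).$$
Thus $W(z)$ is a weighted count of the discovered signals that are too weak to be suppressed.

**Theorem 1.** *There are absolute constants $C$ and $\delta_0>0$ with the following property. Suppose that (C0) holds, that $(\log p)^{-1/7}\le\delta\le\delta_0$, and that $\Gamma$ is a fixed correlation matrix with*
$$\|\Gamma-\Sigma\|_{\max}\le\delta^{16}\tau^6.\tag{2}$$
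*Put $\pi=e^{-1/\delta}+\epsilon\delta^{-13}\tau^{-3}+p^{-1}$. For each $z>0$, with probability at least $1-C\pi$,*
$$-C\delta\{R(z)+\delta^{-6}\}\ \le\ \hat V(z)-V(z)\ \le\ W(z)+C\delta\{R(z)+\delta^{-6}\}.\tag{3}$$
*With probability at least $1-C\pi(\log p)/(\delta\tau)$, the bounds (3) hold for all $z>0$ simultaneously.*

Condition (2) is the only requirement involving $\Sigma$. The error is measured against $R(z)$, which under strong dependence can be far smaller than its expectation. The lower bound in (3), which protects against understating the FDP, involves no effect sizes.

### 3.2 Unknown covariance and marginal variances

Now let $\Sigma$ be any covariance matrix with positive diagonal, and let $\hat\Sigma$ be the sample covariance matrix. Take $\Gamma$ to be the sample correlation matrix, and take the test statistics to be $\sqrt n\bar X_i/\hat\Sigma_{ii}^{1/2}$. If the variances are known, they may be used instead.

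We consider three alternative conditions, in which $\kappa>0$ and $0<\beta\le1$ are fixed.

* **(C1)** Every nonzero effect satisfies $|\mu_i|\ge\kappa(\Sigma_{ii}\log p)^{1/2}$.
* **(C2)** $\epsilon\le p^{-\beta}$, and $\theta^T\Sigma\theta\ge\kappa\Sigma_{ii}$ for all $i$ and all $\theta$ with $i$th entry one.
* **(C3)** $\epsilon\le p^{-\beta}$ and $n/(\log p)^{13}\to\infty$.

Condition (C1) puts the effects on the usual detection scale, with an arbitrarily small constant. Condition (C2) bounds the variance inflation factors. It holds whenever the correlation matrix has smallest eigenvalue at least $\kappa$, so it allows any number of factors of any strength. Condition (C3) restricts neither $\Sigma$ nor the effect sizes.

**Theorem 2.** *Assume (C0). Let $p\to\infty$ with $\epsilon\to0$ and $n/\log p\to\infty$, and let $r_p\to\infty$. Take*
$$\tau=\delta=\max\{(\log p/n)^{1/45},\ \epsilon^{1/17},\ r_p^{-1/6},\ (\log p)^{-1/7}\}.$$
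*Under (C3), replace $\log p/n$ by $(\log p)^{13}/n$ in this formula for $\delta$, and take $\tau=\delta/\log p$. The following limits hold in probability, uniformly over $\Sigma$, the law of $\mu$ and deterministic thresholds $z$.*

*(a) $\{\mathrm{FDP}(z)-\widehat{\mathrm{FDP}}(z)\}_+\,1\{R(z)\ge r_p\}\to0$.*

*(b) Under any one of (C1), (C2) and (C3),*
$$|\widehat{\mathrm{FDP}}(z)-\mathrm{FDP}(z)|\,1\{R(z)\ge r_p\}\to0 .$$

*(c) Take $\tau=\delta$, and suppose also that $\epsilon\le(\log p)^{-4}$, $n\ge(\log p)(\log\log p)^{46}$ and $r_p\ge(\log\log p)^7$. Then (a), and (b) under (C1) or (C2), hold for the supremum over $z>0$.*

Part (c) permits a data-dependent threshold. Let $\hat z$ be the smallest positive observed absolute statistic $z$ with $R(z)\ge r_p$ and $\widehat{\mathrm{FDP}}(z)\le\alpha$. If there is none, reject nothing.

**Corollary 1.** *In the setting of Theorem 2(c), $\mathrm{FDP}(\hat z)\le\alpha+o_p(1)$, and the FDR is at most $\alpha+o(1)$, uniformly over $\Sigma$. Suppose in addition that (C1) or (C2) holds, and fix $\gamma>0$. With probability tending to one, the procedure makes every discovery made at any threshold $z$ with $R(z)\ge r_p$ and true $\mathrm{FDP}(z)\le\alpha-\gamma$.*

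Thus the procedure does asymptotically as well as an oracle who sees which nulls are true before choosing a threshold with at least $r_p$ discoveries.

### 3.3 Required sample size

The order $\log p$ cannot be lowered, even if the variances and the law of $\mu$ are known.

**Theorem 3.** *Let the $\mu_i$ be independent, equal to $\sqrt{\log p}/10$ with probability $p^{-1/25}$ and to zero otherwise. Use the statistics $Z=\sqrt n\bar X$. There are an absolute constant $c>0$ and thresholds $z_p$ with the following property. If $p$ is large and $n\le c\log p$, then for every estimator $\tilde F$ based on $X_1,\dots,X_n$ there is a correlation matrix $\Sigma$, with $\lambda_{\min}(\Sigma)\ge1/1600$, for which*
$$P\{|\tilde F-\mathrm{FDP}(z_p)|\ge0.4,\ R(z_p)\ge p^{1/200}\}\ge c .$$

This model satisfies (C0), (C1) and (C2). If $\Sigma$ were known, Theorem 1 with $\Gamma=\Sigma$ would give consistency already for $n=1$. The sample size of order $\log p$ is therefore the price of not knowing the dependence. We do not know the smallest power of $\log p$ that suffices in (C3).

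The next result shows that (C0) cannot be weakened to marginal sparsity.

**Proposition 1.** *For large $p$, there are a known correlation matrix, a threshold $z_p$ and a law of $\mu$ with the following properties. The vector $\mu$ is independent of the noise, satisfies (C1), and has $P(\mu_i\ne0)\le p^{-1/100}$ for all $i$. For every $n$ and every estimator $\tilde F$,*
$$P\{|\tilde F-\mathrm{FDP}(z_p)|\ge1/2,\ R(z_p)\ge p^{1/100}\}\ge c .$$

### 3.4 Non-normal data

Suppose that $X_l=n^{-1/2}\mu+x_l$. The $x_l$ are independent and identically distributed, with mean zero and covariance $\Sigma$. For a fixed $K$, assume
$$E\exp\{x_{li}^2/(K^2\Sigma_{ii})\}\le2\qquad(i=1,\dots,p).$$
This restricts only the marginal distributions. Compute $\hat\Sigma$ and $\Gamma$ from a held-out sample of size $n_0$, and use $n_0$ in place of $n$ in the formula for $\delta$.

**Theorem 4.** *There is an absolute constant $C_0$ such that Theorem 2 and Corollary 1 hold in this model whenever $\min(n,n_0)\ge(\log p)^{C_0}$.*

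## 4. Appendix

Throughout, $\delta\le\delta_0$ is small, $r=\delta^{-6}$ and $g(y)=\min(1,e^{y-2})$. Note that $g(y+h)\le e^{|h|}g(y)$. Let $\chi$ be the continuous piecewise linear function that equals one on $[-1/4,1/4]$ and zero outside $[-1/2,1/2]$.

### 4.1 Two lemmas

Let $(y_i,u_i)$ be a finite jointly normal family. The $u_i$ have mean zero and the $y_i$ have arbitrary means. Assume that, for all $i$ and $j$,
$$|\mathrm{cov}(u_i,y_j)-1(i=j)|\le\delta^7,\qquad|\mathrm{cov}(u_i,u_j)|\le\delta^7.\tag{4}$$
Put $D=r+\sum_ig(y_i)$.

**Lemma 1.** *Let $0\le h\le s$. Let $f_i:\mathbb R\to[0,1]$ be Lipschitz functions with $f_i\le10g$ and $|f_i'|\le10g/\delta$. Define*
$$\psi_i=\chi(u_i)\{f_i(y_i+h)e^{-hu_i}-f_i(y_i)\},\qquad T=D^{-1}\sum_i\psi_i .$$
*Then $P(|T|>\delta/2)\le Ce^{-1/\delta}$.*

**Proof.** On the support of $\chi$ we have $e^{-hu}\le\delta^{-1/2}$. Also $g(y+h)\le g(y)/\delta$. Hence, as functions of $(y_j,u_j)$,
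$$|\psi_j|\le C\delta^{-1/2},\qquad|\psi_j|\le C\delta^{-3/2}g(y_j),\qquad\|\nabla\psi_j\|\le C\delta^{-5/2}g(y_j).\tag{5}$$
In particular $|T|\le C\delta^{-3/2}$.

Let a superscript $(i)$ denote evaluation at the shifted point
$$y_j^{(i)}=y_j-h\,\mathrm{cov}(u_i,y_j),\qquad u_j^{(i)}=u_j-h\,\mathrm{cov}(u_i,u_j).$$
By (4), every coordinate other than $y_i$ moves by at most $h\delta^7\le\delta^{13/2}$. Apply the gradient bound in (5) to the terms $j\ne i$, and the first bound in (5) to the term $j=i$. Since $D\ge\delta^{-6}$, this gives
$$\Big|\sum_j\psi_j^{(i)}-\sum_j\psi_j\Big|\le C\delta^4D,\qquad|D^{(i)}-D|\le C\delta^6D .$$
Consequently $|T^{(i)}-T|\le C\delta^4$. For $|\lambda|\le2\delta^{-2}$, the variable $H=e^{\lambda T}/D$ therefore satisfies
$$|H^{(i)}-H|\le C\delta^2H.\tag{6}$$

The normal shift formula, which is valid also for singular covariance matrices, gives
$$E\{\chi(u_i)f_i(y_i+h)e^{-hu_i}H\}=E(k_iH^{(i)}),$$
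where $k_i=e^{h^2\mathrm{var}(u_i)/2}\chi(u_i^{(i)})f_i(y_i^{(i)}+h)$. By (4), $|y_i^{(i)}+h-y_i|\le\delta^{13/2}$. It follows that
$$|k_i-\chi(u_i)f_i(y_i)|\le C\delta^4g(y_i).$$
Together with (6), this yields $|E(\psi_iH)|\le C\delta^2E\{g(y_i)H\}$.

Sum over $i$ and use $\sum_ig(y_i)\le D$. The function $M(\lambda)=Ee^{\lambda T}$ then satisfies $|M'(\lambda)|\le C\delta^2M(\lambda)$ for $|\lambda|\le2\delta^{-2}$. Thus $M(\pm2\delta^{-2})\le C$, and Markov's inequality completes the proof. ∎

**Lemma 2.** *Fix constants $c_i\in[0,1]$. Outside an event of probability $Ce^{-1/\delta}$, the following hold whenever $\max_i|u_i|\le1/4$.*

*(a) $D\le2(r+\#\{i:y_i\ge1\})$.*

*(b) Simultaneously for all $b_i\in[0,\delta]$,*
$$\Big|\sum_ic_i\{1(y_i+s\ge b_i)e^{-su_i}-1(y_i\ge b_i)\}\Big|\le C\delta D .$$

**Proof.** We apply Lemma 1 four times, each time using only that $|T|\le\delta$.

First take $f_i=g$ and $h=1$, and put $N=\#\{i:y_i\ge1\}$. If $y_i<1$, then $g(y_i+1)=e\,g(y_i)$, so $\psi_i\ge(e^{3/4}-1)g(y_i)\ge g(y_i)$. If $y_i\ge1$, then $\psi_i\ge e^{-1/4}-1\ge-1/4$. Hence $\sum_{y_i<1}g(y_i)\le N/4+\delta D$. This gives $D\le r+5N/4+\delta D$, which proves (a).

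Next let $f^-$ be zero up to $\delta$, one from $2\delta$ onwards, and linear in between. Put $f^+(y)=f^-(y+2\delta)$. Both functions satisfy the conditions of Lemma 1, and $f^-(y)\le1(y\ge b)\le f^+(y)$ for $b\in[0,\delta]$. Taking $f_i=f^-$ and $h=2\delta$ gives
$$e^{-\delta/2}\sum_if^+(y_i)\le\sum_if^-(y_i)+\delta D .$$
Since $\sum_if^-(y_i)\le10D$, we obtain $\sum_i\{f^+(y_i)-f^-(y_i)\}\le C\delta D$.

Finally take $h=s$, with $f_i=c_if^+$ and with $f_i=c_if^-$. Both sums in (b) then lie between $\sum_ic_if^-(y_i)-\delta D$ and $\sum_ic_if^+(y_i)+\delta D$. This proves (b). ∎

### 4.2 Proofs of the upper bounds

**Proof of Theorem 1.**

*Step 1: the residuals.* Compare $\theta_i$ with the $i$th unit vector and use the Lasso optimality conditions. For $j\ne i$, these give
$$\|\theta_i\|_1\le1/\eta,\qquad|(\Gamma\theta_i)_j|\le\eta,\qquad\sigma_i^2=\theta_i^T\Gamma\theta_i+\eta\sum_{k\ne i}|\theta_{ik}|\le1 .$$
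Put $e_i=\theta_i^T\xi$. The right side of (2) equals $\eta^2\tau^2$. Hence
$$|\mathrm{cov}(e_i,\xi_j)-\sigma_i^21(i=j)|\le2\eta,\qquad\mathrm{var}(e_i)\le\sigma_i^2+\tau^2,\qquad\mathrm{var}(\xi_i)\le2.\tag{7}$$
So, with probability at least $1-4/p$,
$$|\xi_i|\le B\quad\text{and}\quad|e_i|\le B\max(\sigma_i,\tau)\qquad\text{for all }i.\tag{8}$$
We work on this event. For $z>B$ we have $V(z)=\hat V(z)=0$, so only $z\le B$ needs attention.

*Step 2: the ideal sums.* Fix $z_0\ge0$ and put $\ell=\delta\tau/(4B)$. For $i\in I$ and each sign, define
$$y_i^\pm=4B(\pm Z_i-z_0)/\sigma_i,\qquad u_i^\pm=\pm e_i/(4B\sigma_i).$$
Given $\mu$, each of these two families satisfies (4). Indeed, by (7) the first quantity in (4) is at most $2\eta/\tau^2=2\delta^8$. The second is at most $1/(8B^2)\le\delta^7$. Also $|u_i^\pm|\le1/4$ by (8).

Let $z\in[z_0,z_0+\ell]$, $z>0$, and put $b_i=4B(z-z_0)/\sigma_i\in[0,\delta]$. The events $y_i^\pm\ge b_i$ and $y_i^\pm+s\ge b_i$ are exactly $\pm Z_i\ge z$ and $\pm Z_i\ge z-\Delta_i$. Apply Lemma 2 given $\mu$, with $c_i=1(\mu_i=0)$ and with $c_i=w_i$. With probability at least $1-Ce^{-1/\delta}$, for both choices and all such $z$,
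$$\Big|\sum_{i\in I}c_i\Big\{\sum_\pm1(\pm Z_i\ge z-\Delta_i)e^{-su_i^\pm}-1(|Z_i|\ge z)\Big\}\Big|\le C\delta\{r+R(z)\}.\tag{9}$$

Put $\Delta_i=0$ for $i\notin I$, and let $A=A(z)=\{i:|Z_i|+\Delta_i\ge z\}$. Every index contributing to $\hat V(z)$, $R(z)$ or (9) belongs to $A$. Since $g(y)\ge e^{-2}\delta$ for $y\ge-s$, Lemma 2(a) also gives
$$|A(z)|\le C\delta^{-1}\{r+R(z)\}.\tag{10}$$

*Step 3: exceptional coordinates.* Call $i$ *contaminated* if
$$\sum_{j\ne i}|\theta_{ij}|1(\mu_j\ne0)>\delta^2\tau .$$
Let $G$ be the set of contaminated indices. For $j\neq i$, the event $\{i\in A\}$ and the set $A\setminus\{j\}$ do not depend on $\mu_j$. Also $|A|\le1+|A\setminus\{j\}|\le1+|A|$. Therefore (C0) gives
$$E\frac{|G\cap A|}{1+|A|}\le\frac1{\delta^2\tau}\sum_i\sum_{j\ne i}|\theta_{ij}|\,E\frac{1(i\in A)1(\mu_j\ne0)}{1+|A\setminus\{j\}|}\le\frac{\epsilon}{\eta\delta^2\tau}.$$

Next let $S$ be the set of signals, and let $A_0=\{i:|\xi_i|+\Delta_i\ge z\}$. Then $E(|S\cap A_0|\mid\xi)\le\epsilon|A_0|$ and $A_0\setminus S\subset A$. If $|S\cap A_0|\le\delta^3|A_0|$, it follows that $|A_0|\le2|A|$. Markov's inequality now shows that, with probability at least $1-C\epsilon\delta^{-13}\tau^{-3}$,
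$$|G\cap A|+|S\cap A_0|\le C\delta^3(1+|A|).\tag{11}$$

We also need (11) for all $z$ at once. Rank the coordinates by decreasing $|Z_i|+\Delta_i$, breaking ties by index. If $i\ne j$ is among the first $k$, it remains so after $j$ is deleted. The latter event does not depend on $\mu_j$, and it implies that $i$ was among the first $k+1$. Hence the expected number of contaminated indices among the first $k$ is at most $(k+1)\epsilon/(\eta\delta^2\tau)$. Similarly, the expected number of signals among the first $k$ in the ranking by $|\xi_i|+\Delta_i$ is at most $k\epsilon$.

Apply Markov's inequality for $k=1,2,4,\dots$. The sets $A(z)$ and $A_0(z)$ are initial segments of these rankings. So (11) holds for all $z$ with probability at least $1-C\epsilon\delta^{-13}\tau^{-3}\log p$.

Call the members of $(G\cap A)\cup(S\cap A_0)$ *exceptional*. Each contributes at most $C\delta^{-1/2}$ to any sum in $\hat V$ or in (9). By (10) and (11), their total contribution is at most $C\delta^{3/2}\{r+R(z)\}$.

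*Step 4: the remaining coordinates.* For an uncontaminated $i$, (8) gives
$$|\hat e_i-\mu_i-e_i|\le2B\delta^2\tau.\tag{12}$$
Suppose first that $i\notin I$. Then $|\hat e_i|\le2B\tau$ if $\mu_i=0$, and $|\hat e_i|>2B\tau$ if $|\mu_i|>4B\tau$. So its contribution to $\hat V(z)$ lies between $1(\mu_i=0,|Z_i|\ge z)$ and $w_i1(|Z_i|\ge z)$.

Suppose next that $i\in I$ is not exceptional and $Z_i\ge z-\Delta_i$. Then $\mu_i\ge0$, since otherwise $i\in S\cap A_0$. By (12) and $|u_i^+|\le1/4$,
$$\hat u_i\ge u_i^++\min\{\mu_i/(4B\sigma_i),\,1/4\}-\delta^2/2 .$$
Thus $e^{-s\hat u_i}\le e^{\delta}w_ie^{-su_i^+}$. If $\mu_i=0$, we also have $|\hat u_i-u_i^+|\le\delta^2/2$, so $e^{-s\hat u_i}\ge e^{-\delta}e^{-su_i^+}$. The lower tail is symmetric.

For the lower bound in (3), discard all signals from $\hat V$ and use (9) with $c_i=1(\mu_i=0)$. For the upper bound, use (9) with $c_i=w_i$, noting that $w_i=1$ for nulls. This proves the claim for one threshold. For the simultaneous claim, cover $[0,B]$ by $C(\log p)/(\delta\tau)$ intervals of length $\ell$ and take a union bound in Step 2. ∎

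**Proof of Theorem 2.** We may rescale so that $\Sigma_{ii}=1$. Condition on $\hat\Sigma$, which is independent of $(\mu,\xi)$. The studentized vector then follows the model of Theorem 1. Its mean has entries $\mu_i/\hat\Sigma_{ii}^{1/2}$, and its covariance matrix has entries $\Sigma_{ij}/(\hat\Sigma_{ii}\hat\Sigma_{jj})^{1/2}$. Condition (C0) is preserved. From now on, $\mu$ and $\xi$ refer to this rescaled model.

By Bernstein's inequality, $\|\hat\Sigma-\Sigma\|_{\max}\le C(\log p/n)^{1/2}$ with probability tending to one. For our choices of $\delta$ and $\tau$, this implies (2) for the rescaled model. The same is true when known variances are used.

These choices also give $\delta\to0$, $r\le r_p$ and $\pi\to0$. Under the conditions of (c), we have $\delta=o(1/\log\log p)$ and $\epsilon\delta^{-18}\log p\to0$, so $\pi\delta^{-2}\log p\to0$. Dividing (3) by $R(z)$ proves (a) and its simultaneous version. It remains to show that $W(z)/R(z)\to0$ on $\{R(z)\ge r_p\}$.

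Under (C1), every signal has $|\mu_i|\ge\kappa B/6$ after rescaling. So, for large $p$, every signal has $w_i\le\delta^{\min(\kappa/6,1)/4}$. This proves the claim for all $z$ at once.

Under (C2) or (C3), call a signal *faint* in either of two cases: $i\in I$ and $|\mu_i|\le\beta B\sigma_i/72$, or $i\notin I$ and $|\mu_i|\le4B\tau$. All other signals have $w_i\le\delta^{\beta/288}$. It therefore suffices to count faint discoveries.

Consider $z\in[z_0,z_1]$, where $z_1=z_0$ for a single threshold and $z_1=z_0+\ell$ for an interval of the cover. Every faint discovery belongs to
$$H=\{i\in I:|\xi_i|\ge z_0-\beta B\sigma_i/72\}\cup\{i\notin I:|\xi_i|\ge z_0-4B\tau\}.$$
This set depends only on $\xi$. Write $N(x)=\#\{i:|\xi_i|\ge x\}$. Apply Lemma 2(a) to $y_i^\pm=4B(\pm\xi_i-z_0)/\sigma_i$. Each member of $H\cap I$ has $y_i^\pm\ge-(\beta/2)\log p$ for some sign. Hence, on (8) and outside an event of probability $Ce^{-1/\delta}$,
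$$|H\cap I|\le Cp^{\beta/2}\{r+N(z_1)\}.\tag{13}$$

Under (C2), (7) gives $\sigma_i^2\ge\kappa/2-\tau^2\ge\tau^2$ for large $p$. So $I$ contains every index.

Under (C3), we consider a single threshold and claim that, with probability $1-O(\delta)$,
$$N(z-4B\tau)\le p^{\beta/2}\{1+N(z)\}.\tag{14}$$
Put $L=p^{\beta/6}$. For each integer $1\le k\le3+6/\beta$, draw a random set $J_k$ by including each index independently with probability $L^{-k}$. Suppose that (14) fails, and choose $k$ with $L^{k-2}<1+N(z)\le L^{k-1}$. Then $L^{-k}N(z)\le1/L$ and $L^{-k}N(z-4B\tau)\ge L$. So, given $\xi$, with probability at least $1/2$,
$$z-4B\tau\le\max_{i\in J_k}|\xi_i|<z.\tag{15}$$

Nazarov's inequality (Chernozhukov, Chetverikov & Kato, 2017, Lemma A.1) concerns the maximum of $d\ge2$ centered jointly normal variables whose variances are bounded away from zero. It states that this maximum falls in any interval of length $h$ with probability at most $Ch\sqrt{\log d}$. Given $J_k$, the event (15) thus has probability at most $CB\tau\sqrt{\log p}=O(\delta)$. Summing over the boundedly many $k$ proves (14).

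In both cases, therefore, the bound (13) holds for $|H|$. By Markov's inequality given $\xi$, with probability at least $1-p^{-\beta/4}-2\epsilon$,
$$|S\cap H|\le p^{-3\beta/4}|H|\qquad\text{and}\qquad N(z_1)\le2V(z_1)\le2R(z).$$
So there are at most $Cp^{-\beta/4}\{r+R(z)\}$ faint discoveries, which proves (b). Under (C2) and the conditions of (c), the failure probabilities still tend to zero when summed over the $C\delta^{-2}\log p$ intervals. This proves (c). ∎

**Proof of Corollary 1.** The simultaneous version of Theorem 2(a) gives the bound on $\mathrm{FDP}(\hat z)$. The bound on the FDR follows because the FDP is at most one.

Any nonempty rejection set obtained by thresholding is also obtained at an observed absolute statistic $z$. By the simultaneous version of Theorem 2(b), with probability tending to one, every such $z$ with $R(z)\ge r_p$ and $\mathrm{FDP}(z)\le\alpha-\gamma$ has $\widehat{\mathrm{FDP}}(z)\le\alpha$. Hence $\hat z\le z$. ∎

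### 4.3 Proofs of the lower bounds

**Proof of Theorem 3.** We build two priors on $\Sigma$. Under the first, the discoveries come from a block of nulls with large noise. Under the second, they come from the signals of a larger block whose null members cannot be detected. Notation is local to this proof.

*Step 1: the priors.* Put
$$m=\sqrt{\log p}/10,\quad\epsilon=e^{-4m^2},\quad N=\lceil e^{5m^2}\rceil,\quad\sigma=1/40,\quad q=1-\sigma^2,\quad z=(2+3\sigma^2)m .$$
Let $\phi_q$ be the $N(0,q)$ density. Put $k_1=\lceil m/\phi_q(2m)\rceil$ and $k_2=\lceil m/\phi_q(m)\rceil$. Both are at most $e^{2.1m^2}$ for large $p$.

We use block matrices with correlation $q$ within blocks and zero between blocks, so that $\lambda_{\min}(\Sigma)\ge\sigma^2$. After an orthogonal transformation of the $n$ observations, the data for coordinate $i$ are
$$Y_i=\mu_iv+U+\sigma\nu_i\in\mathbb R^n,\qquad Z_i=Y_{i1},\qquad v=(1,0,\dots,0)^T .$$
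Here $U\sim N(0,qI_n)$ is the center of the block containing $i$, and $\nu_i\sim N(0,I_n)$. All centers and all $\nu_i$ are independent.

A *small* block has an independent $\mathrm{Bin}(N,\epsilon)$ size. A *large* block has size $N$. Prior 0 has $k_1+1$ small and $k_2$ large blocks. Prior 1 has $k_1$ small and $k_2+1$ large blocks. The remaining coordinates, at least $p/2$ of them, form one *bulk* block with center $U^{\mathrm b}$. Coordinates are assigned to blocks uniformly at random. Let $P_0$ and $P_1$ be the resulting laws of $(\mu,Y)$.

Define the *level* of a block as $U_1$ if it is small and $U_1+m$ if it is large. Call a small block *quiet* if $|U_1|\le2m$, and a large block quiet if $|U_1|\le m$. By Mills' ratio, $k_1$ small and $k_2$ large blocks are all quiet with probability bounded away from zero.

Let $J=[2m+h/m,\ 2m+(h+1)/m]$, where the constant $h\ge1$ will be chosen below. Let $Q_j$ be the law obtained from $k_1$ small and $k_2$ large blocks conditioned to be quiet, the bulk, and one *extra* block whose level is uniform on $J$. The extra block is small for $j=0$ and large for $j=1$.

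For $u\in J$, both $k_1\phi_q(u)$ and $k_2\phi_q(u-m)$ are at least $c_hm$. Summing over the possible identities of the one block that is not quiet gives
$$P_j\ge c_hQ_j\qquad(j=0,1)\tag{16}$$
as measures, after decreasing $c_h>0$ if necessary.

*Step 2: the data have nearly the same law under $Q_0$ and $Q_1$.* The probability that some small block contains a signal is at most $(k_1+1)N\epsilon^2\to0$. We may thus treat the extra small block as entirely null.

*Mark* all members of the extra block under $Q_0$, and only its signals under $Q_1$. Under both laws there are $K\sim\mathrm{Bin}(N,\epsilon)$ marked points, independently distributed as $N(U^*,\sigma^2I_n)$. Their center $U^*$ has the same law in both cases.

Condition on $U^*$, $U^{\mathrm b}$, the marked points and the quiet blocks. Under $Q_0$, the remaining $M\ge p/2$ points are independent with density
$$f=(1-\epsilon)N(U^{\mathrm b},\sigma^2I_n)+\epsilon N(U^{\mathrm b}+mv,\sigma^2I_n).$$
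Under $Q_1$, a uniformly random set of $N-K$ of them has instead the density $f^*=N(U^*-mv,\sigma^2I_n)$. We have
$$\Lambda:=\int (f^*)^2/f\le\epsilon^{-1}\exp(\|U^*-2mv-U^{\mathrm b}\|^2/\sigma^2).$$
The squared norm is stochastically at most $1+4\chi_n^2$. If $n\le\sigma^2(\log p)/20$, then $\Lambda\le p^{0.54}$ with probability tending to one.

The second moment of the conditional likelihood ratio is $E\Lambda^{O}$, where $O$ is the overlap of two independent random sets of size $N-K$. The hypergeometric law is dominated by the corresponding binomial law in convex order (Hoeffding, 1963, Theorem 4). Hence
$$E\Lambda^O\le\exp(N^2\Lambda/M)=\exp\{O(p^{-0.36})\}\to1 .$$
So the total variation distance between the laws of the data under $Q_0$ and $Q_1$ tends to zero.

*Step 3: the FDP differs.* With probability tending to one, $|U^{\mathrm b}_1|\le m/2$ and $\sigma\max_i|\nu_{i1}|\le m/2$. Then no member of the bulk and no null in a large block is rejected. Nor is any signal in a large block rejected in the lower tail.

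Put $\rho=N\epsilon\bar\Phi(3\sigma m)$, which exceeds $p^{1/200}$ for large $p$. For $x\ge0$, a coordinate centered at $2m-x$ exceeds $z$ with probability
$$\bar\Phi(3\sigma m+x/\sigma)\le\bar\Phi(3\sigma m)e^{-3mx}.$$
The densities of the levels of the quiet blocks, evaluated at $2m-x$, sum to at most $Cme^{2mx/q}$. Each quiet block has on average at most $N\epsilon$ coordinates centered at its level. The lower tail of the small blocks is symmetric to the upper tail. So the expected number of rejections among nulls of quiet small blocks and signals of quiet large blocks is at most
$$C\rho\int_0^\infty me^{-(3-2/q)mx}\,dx\le C\rho,$$
where $C$ does not depend on $h$.

Given the level of the extra block, the number of marked points exceeding $z$ is binomial. For large $p$, its mean is at least
$$N\epsilon\bar\Phi\{3\sigma m-h/(\sigma m)\}\ge e^{2h}\rho .$$
This number is therefore at least $e^{2h}\rho/2$ with probability tending to one.

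Choose $h$ large and apply Markov's inequality to the other rejections. With probability at least $0.9-o(1)$, we then have $R(z)\ge p^{1/200}$, and marked points make up at least $90\%$ of the discoveries. On this event, $\mathrm{FDP}(z)\ge0.9$ under $Q_0$ and $\mathrm{FDP}(z)\le0.1$ under $Q_1$.

By Step 2, $Q_0(\tilde F\le1/2)+Q_1(\tilde F>1/2)\ge1-o(1)$. So the event in the theorem has probability at least $0.3$ under one of the $Q_j$. By (16), it has probability at least $0.3c_h$ under $P_j$. The same lower bound then holds for some $\Sigma$ in the support of prior $j$. ∎

**Proof of Proposition 1.** Let $m=\sqrt{\log p}/10$ and $z=2m$, and let $\phi$ be the standard normal density. Take $k=\lceil m/\phi(2m)\rceil$ independent blocks, each consisting of $\lceil e^{m^2}\rceil$ identical coordinates. Put the remaining coordinates in one more independent block of identical nulls. Shift each of the $k$ blocks by $m$, independently with probability $\epsilon'=e^{-3m^2/2}$.

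The values of these blocks are independent with density $f(u)=(1-\epsilon')\phi(u)+\epsilon'\phi(u-m)$. We have $k\int_{|u|\ge2m}f\le C$, and $kf\ge cm$ on $[2m,2m+1/m]$. So, with probability bounded away from zero, exactly one block is rejected and its value $u$ lies in this interval.

The posterior odds that this block was shifted are $e^{m(u-2m)}/(1-\epsilon')\in[1,3]$. The centered observations are independent of $(\mu,Z)$ and add no information. Given the data, the FDP therefore equals $0$ or $1$, each with probability at least $1/4$. ∎

### 4.4 Proof for non-normal data

**Proof of Theorem 4.** Condition on the held-out sample covariance matrix. Bernstein's inequality again gives (2). In this proof, $P_*$ denotes a quantity bounded by $C_K(\log p)^{C}$, with $C$ absolute. Our choices imply that $B$, $1/\delta$, $1/\tau$ and $1/\eta$ are all of this form. Normality of $\xi$ was used in three places.

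*The event (8).* Each $\xi_i$ and each $e_i$ is a normalized sum of $n$ independent variables with sub-Gaussian norm at most $C_K/\eta$. The variances still satisfy (7). If $C_0$ is large, Bernstein's inequality bounds each failure probability in (8) by $2\exp[-B^2/\{4+o(1)\}]\le2p^{-2}$.

*Lemma 1.* Convolve $g$ and each $\psi_j$ with a smooth kernel supported in a ball of radius $\delta^4$. Let $\tilde T$ be the resulting version of $T$. By (5), $|\tilde T-T|\le C\delta^{3/2}\le\delta/8$.

Every derivative of order at most three of the $j$th smoothed summand, in the numerator or the denominator, is at most $\delta^{-C}g(y_j)$. The denominator is at least $D/2$. Hence the absolute values of all partial derivatives of $\tilde T$ of orders one to three sum to at most $\delta^{-C}$.

Choose a smooth function $\varphi$ with values in $[0,1]$ that vanishes on $[-5\delta/8,5\delta/8]$ and equals one outside $[-7\delta/8,7\delta/8]$. We may take its $k$th derivative to be $O(\delta^{-k})$ for $k\le3$. The third partial derivatives of $\varphi(\tilde T)$ then have absolute sum at most $\delta^{-C}$.

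Replace the $n$ summands of $(y,u)$ one at a time by normal vectors with the same mean and covariance, as in Lindeberg's method (Chatterjee, 2006). In the Taylor expansion, the terms of first and second order cancel. Each centered summand, multiplied by $\sqrt n$, has a maximum norm whose third moment is at most $P_*$. Writing $T_G$ for the normal version of $T$, we obtain
$$P(|T|>\delta)\le E\varphi(\tilde T)\le P(|T_G|>\delta/2)+P_*n^{-1/2}\le Ce^{-1/\delta}+P_*n^{-1/2}.$$
This is the form of Lemma 1 used in Lemma 2. For large $C_0$, the additional term remains $o(1)$ after the union bound over thresholds.

*The probability of (15).* We use Proposition 2.1 of Chernozhukov, Chetverikov & Kato (2017). It applies to independent and identically distributed centered vectors whose coordinates have variances bounded below and sub-exponential norms bounded above. For such vectors, the probabilities of rectangles under the normalized sum and under its normal counterpart differ by $O[\{\log^7(pn)/n\}^{1/6}]$. This is $o(1)$ here, so (14) still holds with probability tending to one.

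The remaining steps use only (C0) and (7), and they apply without change. ∎
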